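# An elementary proof of Costin's theorem on nonlinear Stokes phenomena

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin showed that all decaying solutions of a nonlinear equation $y^{(m)}=A(1/x,y)$, $m\le2$, with at most one exception, have nearly periodic arrays of singularities. His proof rests on Borel summation of transseries and on two-scale expansions. We give a short proof that uses only textbook analysis. It also removes his integral hypothesis for $m=2$.

## 1. The theorem

Let $m\in\{1,2\}$, let $A$ be holomorphic near $(0,0)$, and consider
$$y^{(m)}=A(1/x,y).\tag{1}$$
After the normalization made in [1],
$$A(z,0)=O(z^2),\qquad \partial_yA(z,0)=(\alpha z-1)^m+O(z^2),$$
which defines $\alpha$. Put
$$H=A(0,\cdot),\qquad \Phi(s)=\int_0^sH,\qquad \varphi(x)=x^\alpha e^{-x}.$$
Let $\mathcal F$ be the set of solutions tending to $0$ as $x\to+\infty$.

A *singular point* of $y$ is a point at which its analytic continuation along some path stops. We call it a *stopping point* if the path is a horizontal half-line coming from $+\infty$. As in the Mittag-Leffler star, these leftward continuations fit together into one holomorphic function on an open set.

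In §2 we construct two solutions $y^\pm\in\mathcal F$ and show that the limits
$$C^\pm=\lim_{x\to+\infty}\frac{y-y^\pm}{\varphi}$$
exist for every $y\in\mathcal F$. The *Stokes constant* $S^+=C^+-C^-=\lim\,(y^--y^+)/\varphi$ does not depend on $y$. These are the constants of [1]; see the remark in §3. Finally, let $F(\xi)=\xi+O(\xi^2)$ be the holomorphic solution of
$$\left(-\xi\,\frac{d}{d\xi}\right)^mF=H(F).\tag{2}$$

**Hypothesis (A).** $H$ is nonlinear and holomorphic in $\Omega=\mathbb C\setminus E$, where $E$ is a closed discrete set, possibly empty, of non-removable singularities. The function $A$ is holomorphic in some neighbourhood of $\{0\}\times\Omega$.

**Theorem.**

**(i)** *Assume (A). Then $F$ has a finite radius of convergence. Let $\xi_s$ be any singular point on its circle of convergence. Every $y\in\mathcal F$, with at most one exception, has $C^+\ne0$ or $C^-\neq0$. If $C^\pm\ne0$, then $y$ has singular points*
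$$x_n=2\pi in+\alpha\log(2\pi in)+\log C^\pm-\log\xi_s+o(1),\qquad n\to\pm\infty.\tag{3}$$
*If $H$ is a polynomial of degree $N$, then to leading order $y$ behaves like $(x-x_n)^{m/(1-N)}$. That is, for some $c\neq0$,*
$$\lim_{n\to\pm\infty}y(x_n+t)\sim c\,t^{m/(1-N)}\qquad(t\to0,\ \operatorname{Re}t>0).\tag{4}$$

**(ii)** *Assume (A). If $y_0\in\mathcal F$ is holomorphic for large $x$ in a sector of opening more than $\pi$ centred on $\mathbb R^+$, then it is the only such solution and $S^+=0$. It is entire if and only if $A(z,0)\equiv0$, and then $y_0\equiv0$.*

**(iii)** *Let $m=1$, and let $A$ be a polynomial of degree $N>1$ in $y$. Here $H$ may be linear. Every $y\in\mathcal F$, with at most one exception, has infinitely many singular points tending to $\infty$ in each sector $|\arg x|<\pi/2+\varepsilon$. At each such point $x_s$ of large modulus, $y\sim c\,(x-x_s)^{1/(1-N)}$ with $c\neq0$.*

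### Two conventions made explicit

This contains Theorem 1 of [1], with two implicit conventions spelled out.

- We require $A$ to be holomorphic near the points $(0,s)$ at which $H$ is. The results of [3] used in [1] likewise require the equation to be analytic near the values of $F$.
- We read "to leading order" as (4). This is the meaning in [1, §2], where the type of a singularity is read off from $F$.

The appendix shows that the theorem is false if either convention is dropped. When $A(z,\cdot)$ is a polynomial of the same degree as $H$, §6 also gives the exact type at each fixed large $n$.

### Previous work and what is new

The only earlier proof I know is Costin's [1]. It depends on his Borel summation theory [2] and on the two-scale expansions of O. Costin and R. D. Costin [3]. Later work on Painlevé equations, such as [4, 5], uses the same machinery. The proof below uses no result of [1]–[5].

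| Step | In [1] | Here |
|---|---|---|
| The constants $C^\pm,S^+$, and (ii) | Borel-summed transseries [2] | One contraction, one differential inequality |
| $F$ approximates $y$ | Two-scale expansions [3] | Montel's theorem |
| $F$ is not entire | Separate arguments for $m=1,2$ | One count of preimages |
| Part (iii) | Laplace inversion and decay lemmas | Cauchy's and Harnack's inequalities |

The proof also gives more. For $m=2$, [1] assumes $\int^\infty|\Phi|^{-1/2}|ds|<\infty$ along some path. This implies that $H$ is nonlinear, which is all we need. In (iii) we drop the assumption $A(z,0)\not\equiv0$. Finally, we prove (3) even when $\xi_s$ is not an isolated singularity, a case that the contour argument of [3] does not cover.

Several ideas are borrowed. Lemma 1 is classical [8]. The function $F$ and the use of a contour around its singularity come from [3]. Comparing two solutions in (iii) is Costin's idea. The subharmonic device in §4 is familiar from Radó's theorem and its extensions (see [7]). The weighted maximum in §5 comes from Landau's proof of Bloch's theorem, and Lemma 6 is Painlevé's argument.

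We repeatedly use *continuous dependence*. If a solution continues along a compact path within the domain of its equation, then solutions of nearby equations with nearby data also continue along it, and they stay uniformly close near the path. We treat the sign $+$ throughout; the sign $-$ is symmetric.

## 2. Decaying solutions

This section does not use (A).

**Lemma 1.** *For large $R$, equation (1) has holomorphic solutions $y^\pm=O(x^{-2})$ on $\Sigma^\pm=\{|\operatorname{Re}x|\pm\operatorname{Im}x>R\}$.*

*Proof.* Use the norm $\sup|x^2f(x)|$ on functions holomorphic in $\Sigma^+$. For $\kappa=\pm1$ put
$$T_\kappa f(x)=-\int_0^{(i-\kappa)\infty}e^{\kappa\sigma}f(x+\sigma)\,d\sigma .$$
The points $x+\sigma$ stay in $\Sigma^+$, the kernel decays exponentially, and $|x|\le|x+\sigma|(1+|\sigma|)$. So $T_\kappa$ is bounded, uniformly for $R\ge2$. Also $(d/dx+\kappa)T_\kappa f=f$.

Let $T=T_1$ if $m=1$ and $T=T_1T_{-1}$ if $m=2$. It suffices to solve
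$$y=T\,B(1/x,y),\qquad B=A-(-1)^my.$$
We have $B(z,0)=O(z^2)$ and $\partial_yB=O(|z|+|y|)$. Hence the right side is a contraction of a fixed large ball once $R$ is large. ∎

**Lemma 2.** *For every $y\in\mathcal F$ the limit $C=C^+$ exists, and $C=0$ only if $y=y^+$. There are $\delta,R>0$ such that $y$ continues leftward to every $x$ with $\operatorname{Re}x+\operatorname{Im}x>R$ and $|C\varphi(x)|\le\delta/4$. At these points*
$$y-y^+=C\varphi\,\bigl(1+O(|x|^{-1}+|C\varphi|)\bigr).\tag{5}$$

*Proof.* On the real axis $y$ and $y^{(m)}$ tend to $0$, so $y'$ does too. By continuous dependence, $y(X+\cdot)$ tends on every disc to the zero solution of $Y^{(m)}=H(Y)$ as $X\to+\infty$. Thus $u=y-y^+$ is holomorphic, and tends to $0$, far to the right in every horizontal strip. Assume $u\not\equiv0$.

Take $\delta$ small and $R$ large. The implied constants below do not depend on these choices. In the half-plane $\operatorname{Re}x+\operatorname{Im}x>R$ we have, for $\sigma\ge0$,
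$$|x+\sigma|\ge(|x|+\sigma)/3,\qquad|\varphi(x+\sigma)|\le e^{-\sigma/2}|\varphi(x)|.$$
Consider a rightward horizontal half-line in this half-plane on which $|u|\le\delta$. Subtracting the equations for $y$ and $y^+$ gives
$$u^{(m)}=\bigl(\varphi^{(m)}/\varphi+r\bigr)u,\qquad r=O(|x|^{-2}+|u|).$$
We claim that on the half-line
$$u'=\bigl(\varphi'/\varphi+O(|x|^{-2}+|u|)\bigr)u.\tag{6}$$
For $m=1$ this is the equation itself. For $m=2$, the second derivative of $|u|^2$ along the half-line is
$$2|u'|^2+2\operatorname{Re}(\varphi''/\varphi+r)\,|u|^2\ge0.$$
So $|u|^2$ is convex. Since it tends to $0$, it is nonincreasing. Now (6) follows from
$$\varphi u'-\varphi'u=-\int_x^{x+\infty}r\varphi u .$$

By (6) and uniqueness, $u$ has no zeros on the half-line. By (6) again, $|u(x+\sigma)|\le e^{-\sigma/2}|u(x)|$. Integrating $(\log(u/\varphi))'$ to infinity therefore gives
$$u=C\varphi\,\exp O(|x|^{-1}+|u|),\qquad C\ne0.\tag{7}$$
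The constant $C$ is the same on all horizontal lines, because $(\log(u/\varphi))'\to0$ uniformly at the right end of each strip.

By (7), $|u|\le2|C\varphi|$ as long as $|u|\le\delta$. As we move leftward within $|C\varphi|\le\delta/4$, the bound $|u|\le\delta$ thus improves to $|u|\le\delta/2$, and $u'$ stays bounded by (6). So the continuation does not stop, and (7) gives (5). ∎

## 3. The limit of the translates

From here to the end of §4, assume (A).

We first construct $F$. Near $0$, let $h=H$ if $m=1$ and $h=-\sqrt{2\Phi}$ if $m=2$, so that $h(s)=-s+O(s^2)$. The function
$$\psi(s)=s\exp\left(-\int_0^s\Bigl(\frac1{h(\sigma)}+\frac1\sigma\Bigr)d\sigma\right)$$
satisfies $\psi'h=-\psi$. Put $F=\psi^{-1}$ and $g(t)=F(e^{-t})$. Then $g'=h(g)$, so $g^{(m)}=H(g)$, which is (2). For $m=2$ we also have $g'^2=2\Phi(g)$. The solution $F$ is unique, since (2) determines its Taylor coefficients recursively.

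Given $y\in\mathcal F$ with $C=C^+\ne0$, put
$$p_n=2\pi in+\alpha\log(2\pi in)+\log C,\qquad y_n(t)=y(p_n+t).$$

**Lemma 3.** *Suppose $g$ continues analytically along a path that starts far to the right. Then its values along the path lie in $\Omega$. For large $n$, $y_n$ also continues along the path, and $y_n\to g$ uniformly near it.*

*Proof.* Suppose $g$ reaches some $a\in E$. At the first such point, $g^{(m)}=H(g)$ holds in a punctured neighbourhood. Since $g$ is an open map, $H$ is bounded near $a$, a contradiction.

We have $C\varphi(p_n+t)\to e^{-t}$ locally uniformly. By Lemma 2 and Montel's theorem, every subsequence of $(y_n)$ has a further subsequence converging locally uniformly in a fixed right half-plane. Its limit $G$ satisfies
$$G^{(m)}=H(G),\qquad G=e^{-t}+O(e^{-2t}).$$
For large $\operatorname{Re}t$ this gives $G'=h(G)$; when $m=2$, use that $G'^2-2\Phi(G)$ is constant and $G'\sim-e^{-t}$. Hence $e^t\psi(G)$ is constant, equal to $1$, and $G=g$.

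So $y_n\to g$ in that half-plane. Continuous dependence carries the convergence along the path, because $A(z,\cdot)\to H$ on compact subsets of $\Omega$ as $z\to0$. ∎

*Remark.* In [1], $C^\pm$ is defined by a Borel-summed transseries whose first two terms give $y=y_0^\pm+(C^\pm+o(1))\varphi$ on $\mathbb R^+$. The solution $y_0^+$ tends to $0$ in an open sector containing $\mathbb R^+$ and $i\mathbb R^+$. By Lemmas 2 and 3, only $y^+$ does so. Hence $y_0^\pm=y^\pm$, and the constants agree with ours.

**Lemma 4.** *$F$ is not entire.*

*Proof.* Suppose it is. It omits $E$, so by Picard's theorem $E=\emptyset$ or $E=\{a\}$. Write $F=\chi\circ f$ with $f$ entire, where $\chi(w)=w$ or $\chi(w)=a+e^w$ respectively. Then $g'(t)^m$ is an entire function of $f(e^{-t})$. For $m=1$ this function is $H\circ\chi$, and for $m=2$ it is a primitive of $2(H\circ\chi)\chi'$.

The pair $(g(t),g'(t))$ determines $e^{-t}$. Indeed, if the pairs at $t_1$ and $t_2$ agree, then $g(t_1+t)\equiv g(t_2+t)$; multiply by $e^t$ and let $t\to+\infty$. Thus $f$ takes each value at most $m$ times on $\mathbb C\setminus\{0\}$, so $f$ is a polynomial.

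If $E=\emptyset$, then $F$ is a polynomial, and (2) gives $H(s)=O(|s|)$ at infinity. So $H$ is linear, contrary to (A).

If $E=\{a\}$, then (2) gives $H(F)=Pe^f$ with $P$ a nonconstant polynomial. Since $H(0)=0$, $P$ vanishes at the infinitely many zeros of $F=a+e^f$. This is impossible. ∎

## 4. The arrays, and part (ii)

Put $t_s=-\log\xi_s$. Then $g$ is holomorphic for $\operatorname{Re}t>\operatorname{Re}t_s$ and does not extend to $t_s$.

**Lemma 5.** *Let $Q$ be an open square centred at $t_s$ with sides parallel to the axes. For all large $n$, $y$ has a stopping point in $p_n+Q$.*

*Proof.* Suppose this fails for infinitely many $n$, and consider only those $n$. By Lemma 3, the leftward continuation of $y_n$ reaches the right side of $Q$ for large $n$. So $y_n$ is holomorphic in all of $Q$.

Let $V$ be the open set of points reached by continuing $g$ from the right half of $Q$ along paths in $Q$. By Lemma 3, every such continuation equals $\lim y_n$. Hence $g$ is single-valued on $V$, and $t_s\notin V$. By the maximum principle, uniform convergence on a circle implies uniform convergence inside it. Therefore
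$$\text{if $V$ contains a circle, it contains the enclosed disc.}\tag{8}$$
It now suffices to find a circle in $V$ centred at $t_s$. For a pole or an isolated branch point this is immediate. In general we use the following claim.

*Claim. If $t_k\in V$ and $t_k\to t_*\in Q\setminus V$, then $g(t_k)$ has no limit point in $\Omega$.*

Suppose $g(t_k)\to s\in\Omega$ along a subsequence. Then $g'(t_k)\to\infty$, since otherwise Cauchy's existence theorem would give $t_*\in V$. This is impossible if $m=1$, where $g'=H(g)$. It is also impossible if $m=2$ and $E=\emptyset$, where $g'^2=2\Phi(g)$.

So let $m=2$ and $a\in E$. Take a path in $\Omega$ that starts at $s$ and ends with one turn round a small circle centred at $a$. The functions $G_k(w)=g\bigl(t_k+(w-s)/g'(t_k)\bigr)$ satisfy
$$G_k''=H(G_k)/g'(t_k)^2,\qquad G_k(s)\to s,\qquad G_k'(s)=1.$$
By continuous dependence, they continue along the path for large $k$, and $G_k(w)\to w$ on it. The corresponding $t$-path shrinks to $t_*$, so it lies in $Q$ and hence in $V$. It ends with a circle on which $g-a$ has winding number $1$. By (8) and the argument principle, $g$ takes the value $a$ in $V$. This contradicts Lemma 3 and proves the claim.

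Since $0\in\Omega$, the claim gives a disc $\Delta\subset Q$ centred at $t_s$ such that $1/g$ is bounded on $V\cap\Delta$. It also shows that the limit values of $1/g$ at points of $\Delta\setminus V$ lie in the countable compact set
$$\{w_1,w_2,\dots\}=\{0\}\cup\{1/a:a\in E\}.$$
Define
$$v=\sum_j2^{-j}\log|1/g-w_j|\ \text{ on }V\cap\Delta,\qquad v=-\infty\ \text{ on }\Delta\setminus V.$$
The function $v$ is harmonic on $V\cap\Delta$ and tends to $-\infty$ at $\partial V\cap\Delta$. So it is subharmonic on $\Delta$ and not identically $-\infty$.

Such a function is finite at every point of almost every small circle $|t-t_s|=\rho$. Indeed, by the Riesz decomposition [6, §3.7], near $t_s$ it is a harmonic function plus $\int\log|t-\tau|\,d\mu(\tau)$, with $\mu$ a finite positive measure of compact support. On the circle, this integral is at least $\int\log\bigl|\rho-|\tau-t_s|\bigr|\,d\mu(\tau)$, which is finite for almost every $\rho$ by Fubini's theorem.

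Such a circle lies in $V$. By (8), $t_s\in V$, a contradiction. ∎

**Proof of (i), except (4).** If $C^+=C^-=0$, then $y=y^+$ by Lemma 2, so there is at most one exception. If $C^+\neq0$, shrinking $Q$ in Lemma 5 gives stopping points $x_n=p_n+t_s+o(1)$. This is (3). ∎

**Proof of (ii).** The stopping points (3) have $\arg x_n\to\pm\pi/2$. So $y_0$ must have $C^+=C^-=0$. Hence $S^+=0$ and $y_0=y^+=y^-$, which proves uniqueness.

The sets $\Sigma^\pm$ are connected and together cover a neighbourhood of infinity. If $y_0$ is entire, it is therefore $O(x^{-2})$ in all directions. By Liouville's theorem $y_0\equiv0$, and so $A(z,0)\equiv0$. Conversely, if $A(z,0)\equiv0$, then $0\in\mathcal F$, and $y_0\equiv0$ by uniqueness. ∎

## 5. The singular points in part (iii)

Write $A=\sum_{k\le N}a_k(z)y^k$, and choose $q\geq0$ with $|a_N(1/x)|\ge|x|^{-q}$ for large $x$. Suppose two distinct solutions $y_1,y_2\in\mathcal F$ have no large stopping points in some sector $|\arg x|<\pi/2+\varepsilon$, where we may assume $\varepsilon<\pi/2$. For large $X$, both are then holomorphic solutions at all points within distance $1$ of
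$$S=\{x:|\arg(x-X)|<\pi/2+\varepsilon\}.$$

*First, each of them satisfies $|y(x_0)|\le|x_0|^{q+1}$ on $S$, if $X$ is large.* Suppose this fails at $x_0$. Choose $x$ in the unit disc about $x_0$ to maximize $d\,|y(x)|$, where $d=1-|x-x_0|$. Then $|y(x)|\ge|y(x_0)|$, so the leading term of $A$ dominates at $x$. Also $|y|\le2|y(x)|$ within distance $d/2$ of $x$. The equation and Cauchy's estimate give
$$\tfrac12|x|^{-q}|y(x)|^2\le|y'(x)|\le4|y(x)|/d.$$
Hence $|y(x_0)|\le d\,|y(x)|\le8|x|^q$, a contradiction.

By uniqueness for first order equations, $y_1-y_2$ has no zeros in $S$. So
$$v(x)=\log\frac{|x|^{q+2}}{|y_1(x)-y_2(x)|}$$
is positive and harmonic in $S$. The map $(x-X)^\kappa$, with $\kappa=\pi/(\pi+2\varepsilon)<1$, takes $S$ onto the right half-plane. Harnack's inequality gives $v(x)=O(x^\kappa)$ as $x\to+\infty$.

But $y_1-y_2=O(\varphi)$ by Lemma 2, so $v(x)\ge x-O(\log x)$. This contradiction proves (iii), apart from the type of the singularities. ∎

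## 6. The type of the singularities

**Lemma 6.** *Let $Y'=Y^Nb(x,1/Y)$ with $N>1$, where $b$ is holomorphic and nonzero at $(x_s,0)$. If $Y\to\infty$ as $x\to x_s$ along a path, then $Y$ is a convergent Puiseux series with leading term $c\,(x-x_s)^{1/(1-N)}$, $c\ne0$.*

*Proof.* With $\eta=1/Y$ the equation becomes $dx/d\eta=-\eta^{N-2}/b(x,\eta)$, which is regular at $(x_s,0)$. A local first integral is constant along the path. So $(x,\eta)$ lies on the integral curve through $(x_s,0)$, namely
$$x-x_s=-\frac{\eta^{N-1}(1+O(\eta))}{(N-1)\,b(x_s,0)}.$$
Inverting this relation proves the lemma. ∎

**The type in (iii).** As $x$ approaches a singular point $x_s$, we have $y\to\infty$, since otherwise Cauchy's existence theorem would continue $y$ to $x_s$. For large $x_s$ we have $a_N(1/x_s)\ne0$, so Lemma 6 applies to $Y=y$.

**Proof of (4).** Here $(g')^m$ is a polynomial in $g$ of degree $N+m-1$, namely $H$ or $2\Phi$. So $g'$ is bounded wherever $g$ is. As before, $g\to\infty$ as $t\to t_s$ from the right. The function $Y=g^{1/m}$ satisfies $Y'=Y^Nb(1/Y)$ with $b$ holomorphic and nonzero at $0$. By Lemma 6, $g(t_s+t)\sim c\,t^{m/(1-N)}$. By Lemma 3, $y(x_n+t)\to g(t_s+t)$ for $\operatorname{Re}t>0$.

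This completes the proof of the theorem. ∎

**Complement.** *In (i), suppose $A=\sum_{k\le N}a_k(z)y^k$ with $a=a_N(0)\ne0$. Then for large $n$ there is a path ending at a point $x_n'=x_n+o(1)$ along which $y\sim c_n(x-x_n')^{m/(1-N)}$, with $c_n\neq0$.*

*Proof.* For $m=1$ this was just shown. Let $m=2$ and $\beta=2a/(N+1)$. Fix a small $t>0$ and take $n$ large. At $x_n+t$, the value $s_0$ of $y$ has order $t^{2/(1-N)}$. By Lemma 3 and $g'^2=2\Phi(g)$, we have there
$$|y'^2-\beta y^{N+1}|<\tfrac12|\beta y^{N+1}|.\tag{9}$$
Use $s=y$ as the independent variable along the ray $[1,\infty)s_0$:
$$dx/ds=1/y',\qquad d(y'^2)/ds=2A(1/x,s).$$
While $|x-x_n|\le1$ we have $|A-as^N|<\frac12|as^N|$, so (9) persists. Thus $x$ travels a total distance $O(|s_0|^{(1-N)/2})=O(t)$ and tends to a point $x_n'$. Then $A\sim a_N(1/x_n')s^N$, and two integrations give $x-x_n'\sim c_n's^{(1-N)/2}$ with $c_n'\neq0$. Finally let $t\to0$ slowly as $n\to\infty$. ∎

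## Appendix. Why the two conventions are needed

Nothing here is used in the proof.

**The meaning of "leading order".** For $y'=-y+y^2+y^3/x$, the polynomial $H$ has degree $2$. By (iii), the exact exponent at the distant singular points is $-1/2$, not $-1$. So in general the degree of $H$ governs only the limit (4).

**The analyticity of $A$.** We construct a germ $A$ at $(0,0)$, with $m=1$ and $H(y)=-y-y^2$, for which two members of $\mathcal F$ are holomorphic in $\mathbb C\setminus\{0\}$. For $d\ge1$ let
$$r_d(p)=p^{-d-1}\prod_{j=1}^d(1-p/j)^{-d},\qquad c_{jl}=\operatorname{Res}_{p=j}\,(p-j)^lr_d(p),$$
$$P_d(z,\xi)=\sum_{j,l=0}^d\frac{d!}{l!}\,c_{jl}\,(-z)^{d-l}\xi^j.$$
Only the pole at $0$ has order $d+1$, so $P_d(0,\xi)=1$.

On the circle $|p-k|=\frac12$, with $1\le k\le d$, we have
$$\prod_{j=1}^d|1-p/j|\ge\frac{(k-1)!\,(d-k)!}{2^d\,d!}\ge8^{-d}.$$
The lower bound $8^{-d}$ also holds for $k=0$. Hence $|P_d|\le M^{d^2}$ on the unit bidisc, for an absolute constant $M>1$. For $d\ge2$, the residue theorem gives
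$$|P_d(1/x,e^{-x})|=\left|\frac{d!}{2\pi i\,x^{d}}\oint_{|p|=d^2}e^{-xp}r_d(p)\,dp\right|\le\frac{d!}{|x|^d}\left(\frac{e^{|x|}}{d-1}\right)^{d^2}.$$

Put
$$G(z,\xi)=\sum_{k\ge1}\xi^kP_{\lceil\sqrt k\,\rceil}(z,\xi).$$
By the first bound on $P_d$, $G$ is holomorphic near $(0,0)$, and $G(0,\xi)=\xi/(1-\xi)$. By the second, the series for $G(1/x,e^{-x})$ converges locally uniformly in $\mathbb C\setminus\{0\}$.

Since $G_\xi(0,0)=1$, the identity $A(z,G)=-z^2G_z-\xi G_\xi$ defines a holomorphic germ $A$. It has $A(z,0)=0$ and $H(y)=-y-y^2$. Both $0$ and $G(1/x,e^{-x})\sim e^{-x}$ belong to $\mathcal F$, and neither has a singular point in $\mathbb C\setminus\{0\}$. So (i) and (ii) fail if only $A(0,\cdot)$ is assumed to continue analytically.
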